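\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\d{\partial}
\def\eps{\varepsilon}

\title[Convergence to the ground state]{Convergence to the Ground State and a Sharp Fujita Exponent for $L^2$-norm Preserving Nonlinear Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L^2$-constrained gradient flow of the focusing Schr\"odinger energy on $\R^d$. In every dimension and in the whole mass-subcritical range $0<\sigma<2/d$, we prove that every non-negative integrable datum in $H^1$ converges exponentially fast to one translate of the ground state. No condition on symmetry, size or energy is needed. For $1\le q\le2$, all non-negative data in $H^1\cap L^q$ converge in this way if and only if $\sigma\le 2/(dq)$. Above this exponent some solutions spread out and vanish. Solutions of arbitrary sign either vanish or split, without loss of mass, into finitely many stationary states with a common frequency.
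\end{abstract}

\maketitle

\section{Introduction}

We are interested in the behavior for large times of real-valued solutions to
\begin{equation}\label{eq:heat}
\begin{cases}
\d_tu=\Delta u+|u|^{2\sigma}u+\mu[u]u, \quad x\in\R^d,\\
u(0)=u_0\in H^1(\R^d)\setminus\{0\},
\end{cases}
\end{equation}
where $d\ge1$, $0<\sigma<\frac2{(d-2)^+}$ and, writing $\|\cdot\|_q$ for the norm of $L^q(\R^d)$,
\[
\mu[u]=\frac{\|\nabla u\|_2^2-\|u\|_{2\sigma+2}^{2\sigma+2}}{\|u\|_2^2}.
\]
The multiplier $\mu$ keeps the mass $M=\|u(t)\|_2^2$ constant. On the corresponding sphere of $L^2$, equation \eqref{eq:heat} is the gradient flow of
\[
E[u]=\frac12\|\nabla u\|_2^2-\frac1{2\sigma+2}\|u\|_{2\sigma+2}^{2\sigma+2}.
\]
Under the names \emph{normalized gradient flow} and \emph{imaginary time method}, it is a standard tool for computing ground states of nonlinear Schr\"odinger equations \cite{BD}.

Let $Q\in H^1$ be the positive radial solution of $\Delta Q-Q+Q^{2\sigma+1}=0$, and set
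\[
Q_\omega(x)=\omega^{\frac1{2\sigma}}Q(\sqrt\omega\,x),\qquad \gamma=\frac1\sigma-\frac d2,
\]
so that $\|Q_\omega\|_2^2=\omega^\gamma\|Q\|_2^2$. When $\sigma<2/d$, all solutions of \eqref{eq:heat} are global, and the minimizers of $E$ with mass $M$ are the translates of $\pm Q_{\omega_M}$, where $\omega_M=(M/\|Q\|_2^2)^{1/\gamma}$. The basic question about the method is whether the flow finds them.

On compact spaces much is known. Caffarelli and Lin \cite{CL} treated the flow without the power nonlinearity, and Ma and Cheng \cite{MC} the defocusing flow on closed manifolds. Antonelli, Cannarsa and Shakarov \cite{ACS}, whose paper is our starting point, proved that non-negative solutions of the focusing problem converge to the ground state on a ball, and on other bounded domains where the positive stationary state is unique. Convergence rates for related flows on bounded domains were obtained in \cite{BM,CDWZ}, and a variant of the equation is studied in \cite{Sh}.

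On $\R^d$, it is shown in \cite{ACS} that $u(t_n)$ converges weakly to a stationary state along some sequence $t_n\to\infty$. That limit may have lost part of the mass, or all of it. The results on strong convergence that we know for the focusing flow on non-compact spaces are local. Faou and J\'ez\'equel \cite{FJ} consider even data close to the one-dimensional cubic soliton, and Besse, Duboscq and Le Coz \cite{BDL} consider data close to a local minimizer on a metric graph.

Here we solve the global problem on $\R^d$ for non-negative data. We say that $u$ \emph{vanishes} if $\|u(t)\|_\infty\to0$ as $t\to\infty$. We say that $u$ \emph{converges to a ground state} if there are $\omega,C,c>0$ and $y\in\R^d$ such that
\[
\|u(t)-Q_\omega(\cdot-y)\|_{H^1}\le Ce^{-ct}\qquad\text{for all }t\ge0 .
\]
For $\sigma\ne2/d$ the frequency is then $\omega=\omega_M$. Our main result is the following.

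\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<\sigma<2/d$.
\begin{enumerate}[(i)]
\item Let $u_0\ge0$. Suppose that $u_0\in L^q$ for some $q\in[1,2]$ with $\sigma\le\frac2{dq}$, or that $u_0$ is radially non-increasing. Then the solution of \eqref{eq:heat} converges to a ground state. In particular, this holds for every non-negative $u_0\in H^1\cap L^1$, and for every non-negative $u_0\in H^1$ if $\sigma\le1/d$.
\item Let $q\in(1,2]$ and $\sigma>\frac2{dq}$. For every $M>0$ there is a smooth non-negative $u_0\in H^1\cap L^q$ of mass $M$ whose solution vanishes.
\end{enumerate}
\end{theorem}

For $q=2$ the critical power is $2\sigma+1=1+2/d$, the exponent of Fujita \cite{Fu}. Slow decay of the datum, however, acts in the opposite direction to the classical theory. Mass located far away prevents the normalization from amplifying the solution, and so it weakens the nonlinearity.

Theorem \ref{thm:main} follows from two more general statements. The first one is a dichotomy valid for all energy-subcritical powers. We call a solution \emph{bounded} if it is global and $\sup_{t\ge0}\|u(t)\|_{H^1}<\infty$. This is automatic for $\sigma<2/d$.

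\begin{theorem}\label{thm:dich}
Let $0<\sigma<\frac2{(d-2)^+}$. A bounded solution of \eqref{eq:heat} with $u_0\ge0$ either vanishes or converges to a ground state.
\end{theorem}

The second one decides between these alternatives in terms of the \emph{linear} heat flow. Define
\begin{equation}\label{eq:Theta}
\Theta(t)=\left(\|u_0\|_2\,\frac{\|e^{t\Delta}u_0\|_\infty}{\|e^{t\Delta}u_0\|_2}\right)^{2\sigma}.
\end{equation}

\begin{theorem}\label{thm:crit}
Let $0<\sigma<2/d$. There is a constant $C_*=C_*(d,\sigma)$ such that the following holds for every $u_0\ge0$.
\begin{enumerate}[(i)]
\item If $T\Theta(T)>C_*$ for some $T>0$, then $E[u(2T)]<0$ and $u$ converges to a ground state.
\item If $\int_0^\infty\Theta(t)\,dt<\frac1{2\sigma}$, then $u$ vanishes.
\end{enumerate}
\end{theorem}

Without a sign condition, the next theorem accounts for the mass that is missing from the weak limit in \cite{ACS}. For $\omega\in\R$, let $\mathcal S_\omega$ be the set of nonzero solutions $W\in H^1$ of
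\begin{equation}\label{eq:st}
\Delta W-\omega W+|W|^{2\sigma}W=0.
\end{equation}

\begin{theorem}\label{thm:res}
Let $0<\sigma<\frac2{(d-2)^+}$, $\sigma\ne2/d$, and let $u$ be a bounded solution. Then $\mu[u(t)]$ has a limit $-\omega$ as $t\to\infty$. If $\omega\le0$, then $u$ vanishes. If $\omega>0$, every sequence $t_n\to\infty$ has a subsequence along which
\begin{equation}\label{eq:dec}
\Big\|u(t_n)-\sum_{j=1}^kW_j(\cdot-x_n^j)\Big\|_{H^1}\to0,\qquad |x_n^i-x_n^j|\to\infty\quad(i\ne j),
\end{equation}
where $k\ge1$, $W_j\in\mathcal S_\omega$ and $\sum_j\|W_j\|_2^2=M$. For $\sigma<2/d$, the case $\omega>0$ occurs if and only if $E[u(t)]<0$ for some $t$.
\end{theorem}

Splitting does happen, see Remark \ref{rem:odd}. We do not claim that sign-changing profiles are independent of the sequence. On the other hand, the convergence in Theorem \ref{thm:main} survives small perturbations of any sign.

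\begin{cor}\label{cor:open}
Let $0<\sigma<2/d$. The set of data for which $u$ or $-u$ converges to a ground state is open in $H^1$. It contains every datum with $E[u_0]<2^{-1/\gamma}E[Q_{\omega_M}]$, and a dense subset of the cone of non-negative functions.
\end{cor}

Let us describe the proofs and their antecedents. Theorem \ref{thm:res} is an application of concentration-compactness, in the manner of Feireisl \cite{Fe}. For local equations such as $\d_tu=\Delta u-u+u^p$, convergence of non-negative solutions was proved in \cite{CdPE,FP,BJP} for localized data, and recently by Restrepo \cite{Re} for data without compact support, through a stability estimate for almost critical points. That ground states of equal sign attract each other, and so cannot separate forever, is also used in \cite{CMY} for the damped Klein--Gordon equation. Our proof of Theorem \ref{thm:dich} adapts these ideas to a frequency that depends on the solution. Theorem \ref{thm:crit}(ii) is a version of Weissler's argument \cite{We81}.

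The main difficulty is to rule out vanishing, that is, to prove Theorem \ref{thm:crit}(i). Put $a(t)=\exp\int_0^t\mu[u(s)]\,ds$. Then $w=u/a$ solves $\d_tw=\Delta w+a^{2\sigma}w^{2\sigma+1}$, and any argument of Fujita type needs a lower bound for $a$. But $\mu$ has no sign. A solution with non-negative energy might consist of more and more peaks of decreasing height, with $a$ decaying faster than any power of $t$. We exclude this in two steps.

First, we prove a one-sided Pohozaev inequality for non-negative functions, with a constant that does not depend on how far the function is spread (Proposition \ref{prp:poh}). The test function dilates each peak about its own center, and is built from Brock's continuous Steiner symmetrization \cite{Br00}. Together with Quittner's Liouville theorem \cite{Qu}, this gives $u^{2\sigma}\le C/t$ as long as the energy is non-negative. Second, a counting argument shows that, since $\gamma>0$, at least half of the mass has been amplified by the nonlinearity only by a bounded factor. Hence $a(t)$ is comparable to $\|u_0\|_2/\|e^{t\Delta}u_0\|_2$.

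Section \ref{sec:prel} collects the known results that we use, and Section \ref{sec:exis} treats the Cauchy problem. Theorems \ref{thm:res} and \ref{thm:dich} are proved in Section \ref{sec:asy}. Section \ref{sec:van} contains the proofs of Theorems \ref{thm:crit} and \ref{thm:main} and of Corollary \ref{cor:open}.

\section{Preliminaries}\label{sec:prel}

We write $p=2\sigma+1$ and $\beta=\frac{d\sigma}{2\sigma+2}$. The upper bound on $\sigma$ is equivalent to $\beta<1$, and also to $\gamma>-1$. We set
\begin{gather*}
K[v]=\|\nabla v\|_2^2,\qquad N[v]=\|v\|_{p+1}^{p+1},\qquad P[v]=K[v]-\beta N[v],\\
F[v]=\Delta v+|v|^{2\sigma}v+\mu[v]v .
\end{gather*}
Along a solution we abbreviate $\mu(t)=\mu[u(t)]$, and similarly for $E$, $K$, $N$, $P$. The scaling
\begin{equation}\label{eq:scal}
u(t,x)\mapsto\lambda^{1/\sigma}u(\lambda^2t,\lambda x)
\end{equation}
maps solutions to solutions and multiplies the mass by $\lambda^{2\gamma}$.

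\subsection{Heat semigroup}

The heat kernel $G_t$ satisfies
\begin{equation}\label{eq:ker}
G_s\le(t/s)^{d/2}G_t\qquad\text{for }0<s\le t.
\end{equation}
Let $\mu\in C([0,T])$ and $a(t)=\exp\int_0^t\mu$, and let $V\ge0$ belong to $L^1((0,T),L^\infty)$. Denote by $\mathcal U(t,s)$ the propagator of $\d_tz=\Delta z+(\mu+V)z$. Iterating Duhamel's formula, one finds for $z\ge0$
\begin{equation}\label{eq:prop}
\frac{a(t)}{a(s)}e^{(t-s)\Delta}z\le\mathcal U(t,s)z\le\frac{a(t)}{a(s)}\exp\Big(\int_s^t\|V(\tau)\|_\infty d\tau\Big)e^{(t-s)\Delta}z .
\end{equation}
We also need the following Liouville theorem.

\begin{prop}[\cite{Qu}]\label{prp:liou}
If $0<\sigma<\frac2{(d-2)^+}$, the only bounded non-negative classical solution of $\d_tZ=\Delta Z+Z^p$ on $\R\times\R^d$ is $Z=0$.
\end{prop}

\subsection{Stationary states}

Every $W\in\mathcal S_\omega$ satisfies $\omega\|W\|_2^2=N[W]-K[W]$ and the Pohozaev identity $P[W]=0$, see \cite{BL}. Since $\beta<1$, the set $\mathcal S_\omega$ is empty for $\omega\le0$. For $\omega>0$, with $S_\omega[v]=E[v]+\frac\omega2\|v\|_2^2$, these identities give
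\begin{equation}\label{eq:EW}
E[W]=-\frac{\gamma\,\omega}{2(\gamma+1)}\|W\|_2^2,\qquad S_\omega[W]=\frac{\omega}{2(\gamma+1)}\|W\|_2^2 .
\end{equation}

The following facts are classical \cite{BL,GNN,Kw,We85}. The non-negative elements of $\mathcal S_\omega$ are the translates of $Q_\omega$. The function $Q(x)$ is comparable to $(1+|x|)^{-(d-1)/2}e^{-|x|}$. The kernel of $-\Delta+1-pQ^{2\sigma}$ in $H^1$ is spanned by $\d_1Q,\dots,\d_dQ$. Finally, $Q_\omega$ minimizes $S_\omega$ among the functions $v\neq0$ with $\langle S_\omega'[v],v\rangle=0$. Applying the last fact to the positive and negative parts of $W$ and using \eqref{eq:EW}, we get
\begin{equation}\label{eq:double}
\|W\|_2^2\ge2\|Q_\omega\|_2^2\qquad\text{if }W\in\mathcal S_\omega\text{ changes sign}.
\end{equation}
We recall the description of Palais--Smale sequences, see \cite{Li,BC} and \cite[Chapter 8]{Wi}.

\begin{prop}\label{prp:PS}
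Let $\omega>0$, and let $\{v_n\}$ be bounded in $H^1$ with $S_\omega'[v_n]\to0$ in $H^{-1}$. Along a subsequence, there are $k\ge0$, $W_j\in\mathcal S_\omega$ and $x_n^j\in\R^d$ such that $|x_n^i-x_n^j|\to\infty$ for $i\ne j$ and $v_n-\sum_{j=1}^kW_j(\cdot-x_n^j)\to0$ in $H^1$.
\end{prop}

\subsection{Continuous Steiner symmetrization}

To every set $A\subset\R$ of finite measure, Brock \cite[Theorem 2.1]{Br00} associates sets $A^s$, $s\ge0$, such that
\begin{gather*}
|A^s|=|A|,\qquad A\subset B\Rightarrow A^s\subset B^s,\\
(c-r,c+r)^s=(e^{-s}c-r,e^{-s}c+r).
\end{gather*}
For a function $v\ge0$ of $x=(x_1,x')$, one defines $v^s$ by applying this operation to the superlevel sets of $v$ on each line parallel to $e_1$. Thus $v^s$ and $v$ are equimeasurable on each such line. If $v$ is Lipschitz and supported in the ball $B_L=B(0,L)$, then so is $v^s$, and
\begin{equation}\label{eq:brock}
\|\nabla v^s\|_2\le\|\nabla v\|_2,\qquad\|v^s-v\|_2\le sL\|\nabla v\|_2 .
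\end{equation}
See \cite[Section 2]{Br16} for a summary, and \cite[Theorem 4.2]{Br00} for the second inequality. The symmetrization commutes with dilations in $x'$. Hence the first inequality implies, for every $\lambda>0$,
\begin{equation}\label{eq:aniso}
\|\d_1v^s\|_2^2+\lambda\|\nabla'v^s\|_2^2\le\|\d_1v\|_2^2+\lambda\|\nabla'v\|_2^2 .
\end{equation}

\section{Existence of Solutions}\label{sec:exis}

By a solution we mean a function in $C([0,T),H^1\setminus\{0\})$ that satisfies Duhamel's formula for \eqref{eq:heat}. The local theory of \cite{ACS} on $\R^d$ leaves out some values of $\sigma$ when $d\ge5$, so we include a short argument for the whole range.

\begin{prop}\label{prp:wp}
Let $0<\sigma<\frac2{(d-2)^+}$.
\begin{enumerate}[(a)]
\item Problem \eqref{eq:heat} has a unique maximal solution, defined on $[0,T_{max})$ and depending continuously on $u_0$. If $T_{max}<\infty$, then $\|\nabla u(t)\|_2\to\infty$ as $t\to T_{max}$.
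\item On compact subintervals of $(0,T_{max})$, $u$ is bounded in $W^{1,\infty}$, continuous in $H^2$ and of class $C^1$ in $L^2$. The function $\|u(t)\|_\infty^{2\sigma}$ is integrable near $t=0$. The mass is constant, $u_0\ge0$ implies $u\ge0$, and
\begin{equation}\label{eq:diss}
E'(t)=-\|\d_tu(t)\|_2^2=-\|F[u(t)]\|_2^2 .
\end{equation}
\item If $\sigma<2/d$, every solution is bounded. Any bounded solution is bounded in $H^2\cap W^{1,\infty}$ for $t\ge1$, its energy decreases to a finite limit $e_\infty$, and $\|\d_tu(t)\|_2\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $v\mapsto|v|^{2\sigma}v$ is Lipschitz from bounded subsets of $H^1$ into $L^{(p+1)/p}$. The map $v\mapsto\mu[v]v$ is Lipschitz into $H^1$ on bounded subsets of $H^1$ where $\|v\|_2$ is bounded below. Moreover,
\[
\|e^{t\Delta}f\|_{H^1}\le Ct^{-(1+\beta)/2}\|f\|_{(p+1)/p}\qquad(0<t\le1),
\]
and $\beta<1$. Hence Duhamel's formula defines a contraction on the ball of radius $\|u_0\|_2/4$ about $e^{t\Delta}u_0$ in $C([0,T],H^1)$. The time $T$ depends only on an upper bound for $\|u_0\|_{H^1}$ and a lower bound for $\|u_0\|_2$. The same estimates give uniqueness and continuous dependence.

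Now regard $\mu(t)$ as a given continuous coefficient. Since $p+1>d(p-1)/2$, the $L^{p+1}$ theory of the semilinear heat equation \cite[Section 15]{QS} applies. It shows that $u$ is locally bounded in $L^\infty$ for $t>0$, with $\|u(t)\|_\infty^{2\sigma}\le Ct^{-\beta}$ near $t=0$. Away from $t=0$ the forcing term is therefore bounded in $L^2\cap L^\infty$. It follows that $\nabla u$ is bounded and that $u$ is H\"older continuous in time with values in $H^1$. The forcing term is then H\"older continuous in $L^2$, and so are $\d_tu$ and $\Delta u$, see \cite[Section 4.3]{Lu}.

Testing the equation with $u$ and with $\d_tu$ gives conservation of mass and \eqref{eq:diss}. The blow-up alternative follows. Positivity is a consequence of \eqref{eq:prop} with $V=|u|^{2\sigma}$.

If $\sigma<2/d$, the Gagliardo--Nirenberg inequality $N\le C(M)K^{d\sigma/2}$ and \eqref{eq:diss} bound $K$. For a bounded solution, all the estimates above are uniform for $t\ge1$. In particular $\|\d_tu\|_2^2$ is integrable and uniformly continuous on $[1,\infty)$, so it tends to zero.
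\end{proof}

\section{Asymptotic Behavior}\label{sec:asy}

Throughout this section $u$ is a bounded solution, and constants may depend on $u$.

\subsection{Decomposition into stationary states}

\begin{lem}\label{lem:seq}
Let $t_n\to\infty$ and $\mu(t_n)\to-\omega$.
\begin{enumerate}[(i)]
\item If $\omega\le0$, then $\|u(t_n)\|_\infty\to0$ and $e_\infty=-\omega M/2$.
\item If $\omega>0$, then a subsequence satisfies \eqref{eq:dec} with $k\ge1$, $W_j\in\mathcal S_\omega$ and $\sum_j\|W_j\|_2^2=M$. Moreover, $e_\infty=-\frac{\gamma}{2(\gamma+1)}\omega M$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prp:wp}(c), $S_\omega'[u(t_n)]\to0$ in $L^2$. Let $\omega\le0$. Any sequence of translates of $u(t_n)$ has a subsequence that converges locally uniformly to an $H^1$ solution of \eqref{eq:st}, hence to zero. Centering the translates at maximum points of $|u(t_n)|$, we get $\|u(t_n)\|_\infty\to0$. Then $N(t_n)\to0$, and $E-\mu M/2=(\frac12-\frac1{p+1})N$ gives the value of $e_\infty$.

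If $\omega>0$, we apply Proposition \ref{prp:PS}. The remainder tends to zero in $H^1$, so $M=\sum_j\|W_j\|_2^2$ and $e_\infty=\sum_jE[W_j]$. We conclude by \eqref{eq:EW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Since $\gamma\ne0$, Lemma \ref{lem:seq} shows that $\mu(t)$ has at most one non-negative and one negative limit point. The set of limit points of a bounded continuous function is an interval, so it is a single point $-\omega$. The two alternatives now follow from the lemma. If $\gamma>0$, the formulas for $e_\infty$ show that $\omega>0$ if and only if $e_\infty<0$.
\end{proof}

\begin{remark}\label{rem:odd}
Let $d=1$ and $\sigma<2$, and let $u_0$ be odd with negative energy. Then $u(t)$ is odd, and $\mathcal S_\omega$ consists of the translates of $\pm Q_\omega$. Hence $k\ge2$ in \eqref{eq:dec}.
\end{remark}

\subsection{Convergence to the ground state}

We next prove a gradient inequality near sums of positive ground states. The expansion of the interaction energy is of the type used in \cite{BaLi}; compare also \cite{Re}.

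\begin{lem}\label{lem:loj}
In the situation of Lemma \ref{lem:seq}(ii), suppose that \eqref{eq:dec} holds and that every $W_j$ is a translate of $Q_\omega$. Then there is $C>0$ such that
\[
E(t_n)-e_\infty\le C\|\d_tu(t_n)\|_2^2\qquad\text{for large }n.
\]
\end{lem}

\begin{proof}
Put $\omega_n=-\mu(t_n)$, $\delta_n=\|\d_tu(t_n)\|_2$ and $S=S_1$. Define $z_n$ by $u(t_n,x)=\omega_n^{1/(2\sigma)}z_n(\sqrt{\omega_n}\,x)$. Then
\begin{equation}\label{eq:zn}
M=\omega_n^\gamma\|z_n\|_2^2,\qquad E(t_n)=\omega_n^{\gamma+1}S[z_n]-\frac{\omega_nM}2,\qquad\|S'[z_n]\|_2\le C\delta_n .
\end{equation}
We write
\[
z_n=R_n+h_n,\qquad R_n=\sum_{j=1}^kQ^j,\qquad Q^j=Q(\cdot-y_n^j),
\]
where the points $y_n^j$ minimize $\|h_n\|_2$ within distance one of the rescaled centers in \eqref{eq:dec}. For large $n$ the minimum is interior, so $h_n$ is orthogonal in $L^2$ to all $\d_lQ^j$. Also $h_n\to0$ in $H^1$, and then in $L^\infty$ by the gradient bound.

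\emph{Step 1: interactions.} Let $I_n=\sum_{i\ne j}\int(Q^i)^pQ^j$, with $I_n=0$ if $k=1$. If $\rho=|y_n^i-y_n^j|$ is large, the decay of $Q$ gives
\[
\int(Q^i)^pQ^j\ge c\rho^{-(d-1)/2}e^{-\rho},\qquad\int(Q^iQ^j)^s\le C_s\rho^de^{-s\rho}\quad(s>0).
\]
Therefore, for $i\ne j$ and $s>1$,
\begin{equation}\label{eq:small}
\int(Q^iQ^j)^s+\Big(\int Q^iQ^j\Big)^2=o(I_n).
\end{equation}
At a point where $Q^i$ is the largest of the $Q^j$, we have
\[
0\le R_n^p-\sum_j(Q^j)^p\le C(Q^i)^{p-1}\sum_{j\ne i}Q^j\le C\sum_{j\ne i}(Q^iQ^j)^{\min(1,p/2)} .
\]
Since $S'[R_n]=\sum_j(Q^j)^p-R_n^p$, it follows that $\|S'[R_n]\|_2^2=o(I_n)$. At the same point, convexity gives
\[
R_n^{p+1}\ge(Q^i)^{p+1}+(p+1)(Q^i)^p\sum_{j\ne i}Q^j,
\]
while $(Q^l)^pQ^j\le(Q^lQ^i)^{(p+1)/2}$ for all $l\ne i$ and all $j$. Hence, on the whole of $\R^d$,
\[
R_n^{p+1}-\sum_j(Q^j)^{p+1}\ge(p+1)\sum_{l\ne j}(Q^l)^pQ^j-C\sum_{l\ne j}(Q^lQ^j)^{(p+1)/2}.
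\]
The equation for $Q$ gives $\|R_n\|_{H^1}^2=k\|Q\|_{H^1}^2+I_n$. With \eqref{eq:small} we obtain
\begin{equation}\label{eq:attr}
S[R_n]\le kS[Q]-\tfrac12I_n+o(I_n).
\end{equation}

\emph{Step 2: the remainder.} We have $S'[z_n]-S'[R_n]=(-\Delta+1-V_n)h_n$, where
\[
V_n=p\int_0^1|R_n+sh_n|^{2\sigma}ds,\qquad\Big\|V_n-p\sum_j(Q^j)^{2\sigma}\Big\|_\infty\to0 .
\]
We claim that $\|h_n\|_{H^1}\le C\|(-\Delta+1-V_n)h_n\|_2$ for large $n$. Otherwise, along a subsequence, $\xi_n=h_n/\|h_n\|_{H^1}$ satisfies $(-\Delta+1-V_n)\xi_n\to0$ in $L^2$. Each weak limit of $\xi_n(\cdot+y_n^j)$ lies in the kernel of $-\Delta+1-pQ^{2\sigma}$ and is orthogonal to it, so it is zero. Thus $\int V_n\xi_n^2\to0$. Testing with $\xi_n$ gives $\|\xi_n\|_{H^1}\to0$, a contradiction. Consequently,
\begin{equation}\label{eq:hn}
\|h_n\|_{H^1}^2\le C\delta_n^2+o(I_n).
\end{equation}
By convexity of $N$, we have $S[z_n]\le S[R_n]+\|S'[R_n]\|_2\|h_n\|_2+\frac12\|h_n\|_{H^1}^2$. Therefore
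\begin{equation}\label{eq:Szn}
S[z_n]\le kS[Q]-\tfrac12I_n+C\delta_n^2+o(I_n).
\end{equation}

\emph{Step 3: the frequency.} Let $\Phi(\lambda)=k\lambda^{\gamma+1}S[Q]-\lambda M/2$. By \eqref{eq:EW},
\[
2\Phi'(\lambda)=k\lambda^\gamma\|Q\|_2^2-M,\qquad\Phi'(\omega)=0,\qquad\Phi(\omega)=e_\infty .
\]
If $\gamma\ne0$, then $\Phi''(\omega)\ne0$. If $\gamma=0$, then $\Phi$ is constant. In both cases $|\Phi(\omega_n)-e_\infty|\le C\Phi'(\omega_n)^2$. By \eqref{eq:zn}, \eqref{eq:small} and \eqref{eq:hn},
\[
\Phi'(\omega_n)^2\le C\big(\|z_n\|_2^2-k\|Q\|_2^2\big)^2\le C\delta_n^2+o(I_n).
\]
Together with \eqref{eq:Szn}, this gives
\[
E(t_n)-e_\infty=\Phi(\omega_n)-e_\infty+\omega_n^{\gamma+1}\big(S[z_n]-kS[Q]\big)\le C\delta_n^2-cI_n+o(I_n),
\]
which proves the lemma.
\end{proof}

\begin{prop}\label{prp:conv}
Suppose that $\liminf_{t\to\infty}\mu(t)<0$. Suppose also that, in each decomposition given by Lemma \ref{lem:seq}(ii), the profiles are all translates of $Q_\omega$ or all translates of $-Q_\omega$. Then $u$ or $-u$ converges to a ground state.
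\end{prop}

\begin{proof}
Let $H(t)=E(t)-e_\infty\ge0$, and choose $s_n\to\infty$ with $\mu(s_n)\to-\omega_0<0$. There are $C_1,T>0$ such that
\begin{equation}\label{eq:loj}
H(t)\le C_1\|\d_tu(t)\|_2^2\qquad\text{whenever }t\ge T\text{ and }\mu(t)\le-\omega_0/2 .
\end{equation}
Indeed, a sequence of times $t_n\to\infty$ with $\mu(t_n)\le-\omega_0/2$ and $H(t_n)>n\|\d_tu(t_n)\|_2^2$ would have a subsequence contradicting Lemma \ref{lem:loj}, applied to $u$ or to $-u$.

If $H$ reaches zero, then $u$ is stationary from that time on. Otherwise, on any interval $[s,t]\subset[T,\infty)$ on which $\mu\le-\omega_0/2$, inequalities \eqref{eq:loj} and \eqref{eq:diss} give
\[
H'\le-H/C_1,\qquad\|\d_tu\|_2\le-2\sqrt{C_1}\,(\sqrt H)' .
\]
Integrating and interpolating with the $H^2$ bound, we find
\begin{equation}\label{eq:length}
\|u(t)-u(s)\|_{H^1}\le CH(s)^{1/4}.
\end{equation}
The functional $\mu$ is Lipschitz on the trajectory for the $H^1$ distance, and $H(s_n)\to0$. Taking $s=s_n$ with $n$ large, we see that $\mu$ never reaches $-\omega_0/2$ after time $s_n$. Hence $H$ decays exponentially, and by \eqref{eq:length} $u(t)$ converges exponentially in $H^1$. For a strongly convergent sequence, all the centers in \eqref{eq:dec} are bounded. So $k=1$, and the limit is a translate of $\pm Q_{\omega_0}$.
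\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
If $\liminf\mu(t)\ge0$, then $u$ vanishes by Lemma \ref{lem:seq}(i). Otherwise, each profile $W_j$ is a weak limit of translates of $u(t_n)\ge0$. It is therefore a translate of $Q_\omega$, and Proposition \ref{prp:conv} applies.
\end{proof}

\section{Solutions with Non-negative Energy}\label{sec:van}

\subsection{A lower bound for the dissipation}

The Pohozaev identity says that $P[u]=0$ when $F[u]=0$. Its usual proof bounds $|P[u]|$ by $\|F[u]\|_2\|x\cdot\nabla u\|_2$, and the second factor grows as $u$ spreads. For non-negative functions, one half of the identity is stable without any weight.

\begin{prop}\label{prp:poh}
For every $\eps>0$ there is $C_\eps=C(\eps,d,\sigma)$ such that
\begin{equation}\label{eq:poh}
P[u]\le\eps\big(K[u]+N[u]\big)+C_\eps\|u\|_2\|F[u]\|_2
\end{equation}
for all non-negative $u\in H^2\cap W^{1,\infty}$, $u\ne0$.
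\end{prop}

The sign is essential, as one sees from wide wave packets of small amplitude. The next lemma provides a non-negative substitute for the test function $-x_j\d_ju$.

\begin{lem}\label{lem:test}
Let $v\in H^2\cap W^{1,\infty}$ be non-negative, with compact support in a ball $B$ of radius $L$, and let $1\le j\le d$. There is a non-negative $\phi\in L^2$, vanishing outside $B$, such that
\begin{equation}\label{eq:phi}
\|\phi\|_2\le2L\|\nabla v\|_2,\qquad\int_\R\phi\,dx_j=\int_\R v\,dx_j\quad\text{on almost every line},
\end{equation}
and, for every $m\in\R$,
\begin{equation}\label{eq:test}
\|\d_jv\|_2^2-\frac12K[v]+\frac m2\|v\|_2^2+\frac{N[v]}{p+1}\le\int(\Delta v+v^p+mv)\,\phi .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $j=1$ and $B=B_L$. Define
\[
v_s(x)=v^s(e^{-s}x_1,x'),\qquad\phi_s=\frac{v_s-v}s .
\]
On a line parallel to $e_1$, let $(c-r,c+r)$ be a component of $\{v>h\}$, with $h>0$. Then $\{v^s>h\}$ contains $(e^{-s}c-r,e^{-s}c+r)$, so $\{v_s>h\}$ contains $(c-e^sr,c+e^sr)$. Hence $v_s\ge v$ and $\phi_s\ge0$.

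Since $v^s$ is supported in $B_L$, we have $\|v_s-v^s\|_2\le se^{s/2}L\|\d_1v^s\|_2$. By \eqref{eq:brock}, it follows that $\limsup_{s\to0}\|\phi_s\|_2\le2L\|\nabla v\|_2$. Let $\phi\ge0$ be a weak limit of $\phi_s$ in $L^2$ along a sequence $s\to0$. It vanishes outside $B_L$.

Equimeasurability gives $\int v_s^\ell\,dx_1=e^s\int v^\ell\,dx_1$ on each line, for every $\ell\ge1$. The case $\ell=1$ completes the proof of \eqref{eq:phi}. For $\ell\ge2$, Taylor's formula and $\|v_s\|_\infty=\|v\|_\infty$ give
\[
(e^s-1)\int v^\ell=\ell\int v^{\ell-1}(v_s-v)+O\big(\|v_s-v\|_2^2\big).
\]
Dividing by $s$ and passing to the limit, we obtain
\begin{equation}\label{eq:pot}
\int v\phi=\frac12\|v\|_2^2,\qquad\int v^p\phi=\frac{N[v]}{p+1}.
\end{equation}
Finally, \eqref{eq:aniso} with $\lambda=e^{2s}$ gives $K[v_s]\le e^{-s}\|\d_1v\|_2^2+e^s\|\nabla'v\|_2^2$. By convexity, $K[v_s]-K[v]\ge-2s\int\phi_s\Delta v$. Therefore
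\[
\int\phi\,\Delta v\ge\frac12\big(\|\d_1v\|_2^2-\|\nabla'v\|_2^2\big)=\|\d_1v\|_2^2-\frac12K[v].
\]
Adding this to \eqref{eq:pot} yields \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:poh}]
Write $M=\|u\|_2^2$, $m=\mu[u]$ and $f=F[u]$. Both sides of \eqref{eq:poh} scale in the same way under \eqref{eq:scal}, so we may assume that $K[u]+N[u]=M$. Then $|m|\le1$ and $P[u]\le M$. Taking $C_\eps\ge1$, we may also assume that $\|f\|_2\le\|u\|_2$.

Let $r=(p+1)/p$. We split $u=u_1+u_2$, where
\[
u_1=(1-\Delta)^{-1}\big((1+m)u-f\big),\qquad u_2=(1-\Delta)^{-1}u^p .
\]
By elliptic regularity,
\begin{equation}\label{eq:ell}
\|u_1\|_{H^2}\le C\|u\|_2,\qquad\|u_2\|_{W^{2,r}}\le C\|u\|_{p+1}^p .
\end{equation}
Choose $\theta\in C_c^\infty(B_1)$ with $0\le\theta\le1$, $\theta\neq0$, so close to the indicator function of $B_1$ that
\begin{equation}\label{eq:theta}
\frac d{p+1}\big(\|\theta\|_2^2-\|\theta\|_{p+1}^{p+1}\big)\le\frac\eps2\|\theta\|_2^2 .
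\end{equation}
For $L\ge1$ and $y\in\R^d$, set
\[
\theta_y(x)=\theta\Big(\frac{x-y}L\Big),\qquad v_y=\theta_yu,\qquad D_y=y+(-L,L)^d .
\]
Since $\theta_y^p\le\theta_y$, we have
\begin{align*}
\Delta v_y+v_y^p+mv_y&=\theta_yf+(\theta_y^p-\theta_y)u^p+2\nabla\theta_y\cdot\nabla u+u\Delta\theta_y\\
&\le|f|+C_\theta L^{-1}\big(|\nabla u|+u\big).
\end{align*}

Let $\phi\ge0$ be given by Lemma \ref{lem:test} for $v_y$ and the direction $j$. The first property in \eqref{eq:phi} gives
\[
\int|f|\phi\le C_\theta L\|f\|_{L^2(D_y)}\|u\|_{H^1(D_y)} .
\]
For the other term we use the second property. On almost every segment $J$ of length $2L$ in $D_y$ parallel to $e_j$, it gives
\[
\int_J\big(|\nabla u|+u\big)\phi\,dx_j\le\big\||\nabla u|+u\big\|_{L^\infty(J)}\int_Ju\,dx_j .
\]
The embeddings of $H^1(J)$ and $W^{1,r}(J)$ into $L^\infty(J)$ have norms bounded independently of $L\ge1$. We apply the first to $u_1,\nabla u_1$ and the second to $u_2,\nabla u_2$. Accordingly, we bound $\int_Ju$ by $(2L)^{1/2}\|u\|_{L^2(J)}$ and by $(2L)^{1/r}\|u\|_{L^{p+1}(J)}$. H\"older's inequality in the remaining variables yields
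\begin{align*}
\int\big(|\nabla u|+u\big)\phi\le{}&CL^{1/2}\|u_1\|_{H^2(D_y)}\|u\|_{L^2(D_y)}\\
&+CL^{1/r}\|u_2\|_{W^{2,r}(D_y)}\|u\|_{L^{p+1}(D_y)} .
\end{align*}

We insert these bounds in \eqref{eq:test} and sum over $j$. The left-hand side becomes $\mathcal T[v_y]$, where
\[
\mathcal T[v]=\Big(1-\frac d2\Big)K[v]+\frac{dm}2\|v\|_2^2+\frac d{p+1}N[v].
\]
Next we integrate with respect to $L^{-d}dy$, using $L^{-d}\int\|g\|_{L^s(D_y)}^sdy=2^d\|g\|_s^s$. By H\"older's inequality in $y$ and \eqref{eq:ell},
\begin{equation}\label{eq:avg}
L^{-d}\int\mathcal T[v_y]\,dy\le C_\theta L\|f\|_2\|u\|_2+C_\theta L^{-\frac1{p+1}}M .
\end{equation}
On the other hand, $\mathcal T[u]=P[u]$ because $mM=K[u]-N[u]$, and
\[
L^{-d}\int K[v_y]\,dy=\|\theta\|_2^2K[u]+L^{-2}\|\nabla\theta\|_2^2M .
\]
Computing the other two terms in the same way and using \eqref{eq:theta}, we find
\[
L^{-d}\int\mathcal T[v_y]\,dy\ge\|\theta\|_2^2\Big(P[u]-\frac\eps2N[u]\Big)-C_\theta L^{-2}M .
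\]
Comparing with \eqref{eq:avg} and choosing $L=L(\eps,d,\sigma)$ large, we obtain \eqref{eq:poh}.
\end{proof}

\subsection{Decay estimates}

From now on $0<\sigma<2/d$, so that $\gamma>0$. Recall that $a(t)=\exp\int_0^t\mu$. In this subsection and the next, all constants depend only on $d$ and $\sigma$.

\begin{lem}\label{lem:decay}
Let $u_0\ge0$ and $E[u(2T)]\ge0$. Then
\begin{alignat}{2}
\Big|\log\frac{a(t)}{a(s)}\Big|&\le C\sqrt{\frac{t-s}s}&\qquad&\text{for }0<s\le t\le2T,\label{eq:a}\\
\|u(t)\|_\infty^{2\sigma}&\le\frac{C_0}t&&\text{for }0<t\le T.\label{eq:sup}
\end{alignat}
\end{lem}

\begin{proof}
On $(0,2T]$ the energy is non-negative. Hence $N\le(\sigma+1)K$ and
\[
P=\Big(1-\frac{d\sigma}2\Big)K+d\sigma E\ge\Big(1-\frac{d\sigma}2\Big)K .
\]
Proposition \ref{prp:poh} with a small $\eps$ gives $K\le C\sqrt M\|\d_tu\|_2$. Since $2E\le K$, \eqref{eq:diss} implies $E'\le-cE^2/M$, and so $E(t)\le CM/t$. Since $M|\mu|\le CK$, we also get
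\[
\int_s^{2T}\mu^2\,dt\le\frac CM\int_s^{2T}\|\d_tu\|_2^2\,dt\le\frac{CE(s)}M\le\frac Cs .
\]
Now \eqref{eq:a} follows from the Cauchy--Schwarz inequality.

For \eqref{eq:sup} we use a rescaling argument, as in \cite{PQS}. Given $t\le T$, the function
\[
U(\tau,x)=t^{\frac1{2\sigma}}\frac{a(t)}{a(t\tau)}u(t\tau,\sqrt t\,x),\qquad\tfrac12\le\tau\le2,
\]
is bounded and solves $\d_\tau U=\Delta U+b(\tau)U^p$, with $b(\tau)=(a(t\tau)/a(t))^{2\sigma}$. By \eqref{eq:a},
\begin{equation}\label{eq:b}
b(1)=1,\qquad|\log b(\tau)-\log b(\tau')|\le C|\tau-\tau'|^{1/2}.
\end{equation}
Let $\rho(\tau)=\min(\tau-\frac12,2-\tau)$. It suffices to bound $\sup_{\tau,x}\rho\,U^{2\sigma}$ uniformly over all such pairs $(U,b)$.

Suppose that $m_n=\sup\rho\,U_n^{2\sigma}\to\infty$ for some sequence $(U_n,b_n)$. Pick $(\tau_n,x_n)$ where $\rho\,U_n^{2\sigma}\ge m_n/2$, and put
\[
\lambda_n=U_n(\tau_n,x_n)^{-\sigma},\qquad Z_n(s,y)=\lambda_n^{1/\sigma}U_n(\tau_n+\lambda_n^2s,x_n+\lambda_ny).
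\]
Then $\lambda_n^2m_n\le2\rho(\tau_n)$, so $\lambda_n\to0$. Moreover, $Z_n(0,0)=1$ and $Z_n^{2\sigma}\le4$ for $|s|\le m_n/4$. By \eqref{eq:b} and interior parabolic estimates, a subsequence converges locally uniformly to a bounded non-negative solution of $\d_sZ=\Delta Z+b_\infty Z^p$ on $\R\times\R^d$. Here $b_\infty>0$ is a constant and $Z(0,0)=1$. This contradicts Proposition \ref{prp:liou}.
\end{proof}

\subsection{Comparison with the linear flow}

By \eqref{eq:prop} with $V=u^{2\sigma}$, every non-negative solution satisfies
\begin{equation}\label{eq:lower}
u(t)\ge a(t)e^{t\Delta}u_0,\qquad\text{hence}\qquad a(t)\|e^{t\Delta}u_0\|_2\le\sqrt M .
\end{equation}
We now reverse the second inequality. The bound \eqref{eq:sup} alone would lose a power of $t$. The point is that the nonlinearity can be of size $1/t$ in only about $Mt^\gamma$ cubes of side $\sqrt t$. At early times these cubes are too few to supply a substantial part of the mass at time $T$.

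\begin{prop}\label{prp:amp}
Let $u_0\ge0$ and $E[u(2T)]\ge0$. Then $a(T)\|e^{T\Delta}u_0\|_2\ge c\sqrt M$.
\end{prop}

\begin{proof}
Let $\eta=\sigma\gamma/2$, and let $j_0\ge1$ be an integer to be chosen. The constants $C$, $C_1$ and $c$ below do not depend on $j_0$. On $(0,T]\times\R^d$ we split $u^{2\sigma}=V_1+V_2$, where $V_2=u^{2\sigma}$ on the set
\[
\big\{(t,x):\ t\le2^{-j_0}T,\ \ u(t,x)^{2\sigma}>t^{-1}(t/T)^\eta\big\}
\]
and $V_2=0$ elsewhere. By \eqref{eq:sup},
\[
\exp\int_0^T\|V_1(t)\|_\infty dt\le\Lambda:=e^{1/\eta}2^{C_0j_0}.
\]
Let $\mathcal U$ be the propagator of $\d_tz=\Delta z+(\mu+V_1)z$, and let $J_j=[2^{-j-1}T,2^{-j}T]$. Duhamel's formula reads
\begin{equation}\label{eq:split}
u(T)=\mathcal U(T,0)u_0+\sum_{j\ge j_0}\zeta_j,\qquad\zeta_j=\int_{J_j}\mathcal U(T,t)(V_2u)(t)\,dt .
\end{equation}
All the terms are non-negative.

\emph{Step 1: counting cubes.} Tile $\R^d$ by cubes $D$ of side $\sqrt T$. Let $\mathcal D_j$ be the family of cubes such that $V_2$ is not identically zero on $J_j\times D$. Put $s=2^{-j-2}T$, so that $J_j=[2s,4s]$. For $t\in J_j$, estimates \eqref{eq:prop}, \eqref{eq:a}, \eqref{eq:sup} and \eqref{eq:ker} give $u(t)\le CG_{3s}*u(s)$. By Jensen's inequality, $u(t)^2\le CG_{3s}*u(s)^2$. Since $s\le T$,
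\[
\sum_D\sup_{J_j\times D}u^2\le C\int u(s,y)^2\sum_D\sup_{x\in D}G_{3s}(x-y)\,dy\le CMs^{-d/2}.
\]
For $D\in\mathcal D_j$, the supremum of $u^2$ on $J_j\times D$ is at least $cs^{-1/\sigma}2^{-j\eta/\sigma}$. Hence
\begin{equation}\label{eq:count}
\#\mathcal D_j\le CMs^\gamma2^{j\eta/\sigma}\le CMT^\gamma2^{-j\gamma/2}.
\end{equation}

\emph{Step 2: the contribution of $\zeta_j$.} Let $j\ge j_0$ and $t\in J_j$. Iterating \eqref{eq:a} over dyadic intervals gives $a(T)/a(t)\le2^{Cj}$. We also have $\Lambda\le C2^{C_0j}$ and $T/2\le T-t\le T$. Therefore \eqref{eq:prop}, \eqref{eq:sup} and \eqref{eq:ker} yield
\[
\zeta_j\le CT^{-\frac1{2\sigma}}2^{C_1j}\sum_{D\in\mathcal D_j}e^{T\Delta}\mathbf 1_D .
\]
On the other hand, $\zeta_j\le u(T)\le CT^{-1/(2\sigma)}$ by \eqref{eq:split} and \eqref{eq:sup}. Combining the two bounds,
\[
\zeta_j\le CT^{-\frac1{2\sigma}}\sum_{D\in\mathcal D_j}\min\big(1,2^{C_1j}e^{T\Delta}\mathbf 1_D\big).
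\]
At distance $R\sqrt T$ from $D$ we have $e^{T\Delta}\mathbf 1_D\le e^{-R^2/4}$. So each term of the last sum has integral at most $C(jT)^{d/2}$. With \eqref{eq:sup} and \eqref{eq:count} we obtain
\[
\int u(T)\zeta_j\,dx\le CT^{-1/\sigma}(jT)^{d/2}\,\#\mathcal D_j\le CMj^{d/2}2^{-j\gamma/2}.
\]

\emph{Step 3: conclusion.} Since $\gamma>0$, we can fix $j_0=j_0(d,\sigma)$ so that the sum of these bounds over $j\ge j_0$ is at most $M/2$. Multiplying \eqref{eq:split} by $u(T)$, integrating and using \eqref{eq:prop}, we get
\[
\frac M2\le\int u(T)\,\mathcal U(T,0)u_0\,dx\le\sqrt M\,\Lambda\,a(T)\|e^{T\Delta}u_0\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(i) Suppose that $E[u(2T)]\ge0$. By Proposition \ref{prp:amp}, \eqref{eq:lower} and \eqref{eq:sup},
\[
\Theta(T)\le C\big(a(T)\|e^{T\Delta}u_0\|_\infty\big)^{2\sigma}\le C\|u(T)\|_\infty^{2\sigma}\le\frac{C_*}T,
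\]
which defines $C_*$. Thus $T\Theta(T)>C_*$ forces $E[u(2T)]<0$. In that case $N$ is bounded below for $t\ge 2T$, so $u$ does not vanish. By Theorem \ref{thm:dich}, it converges to a ground state.

(ii) Let $A(t)=\int_0^t\|u(s)\|_\infty^{2\sigma}ds$. By \eqref{eq:prop}, $u(t)\le a(t)e^{A(t)}e^{t\Delta}u_0$. With the upper bound for $a$ in \eqref{eq:lower}, this gives $A'\le e^{2\sigma A}\Theta$. Hence
\[
1-e^{-2\sigma A(t)}\le2\sigma\int_0^\infty\Theta(s)\,ds<1,
\]
and $A$ is bounded. Since $N\le M\|u\|_\infty^{2\sigma}$, the solution cannot converge to a ground state. By Theorem \ref{thm:dich}, it vanishes.
\end{proof}

\subsection{The Fujita exponent}

Only the linear heat flow remains to be examined. Constants may now depend on $u_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $w(t)=e^{t\Delta}u_0$. By Theorem \ref{thm:crit}, it suffices to show that $t\Theta(t)$ is unbounded.

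Let $u_0\in L^q$, with $1\le q\le2$. Since $u_0\ge0$ and $u_0\ne0$, we have $\|w(t)\|_\infty\ge ct^{-d/2}$ for $t\ge1$. From $\|w\|_2^2\le\|w\|_q^q\|w\|_\infty^{2-q}$ we deduce
\[
t\Theta(t)\ge M^\sigma t\Big(\frac{\|w(t)\|_\infty}{\|w(t)\|_q}\Big)^{q\sigma}\ge c\,t^{1-\frac{dq\sigma}2}\|w(t)\|_q^{-q\sigma}.
\]
If $\sigma<\frac2{dq}$, this tends to infinity because $\|w(t)\|_q\le\|u_0\|_q$. If $\sigma=\frac2{dq}$, then $q>1$. In that case $\|w(t)\|_q\to0$, and the conclusion is the same.

Now let $u_0$ be radially non-increasing, and suppose that $t\Theta(t)$ is bounded. If $u_0\in L^q$ for some $q\in[1,2]$, then
\[
\|w(t)\|_\infty\le Ct^{-\frac1{2\sigma}}\|w(t)\|_2\le Ct^{-\frac12(\gamma+\frac dq)}.
\]
By monotonicity, $u_0(x)\le Cw(|x|^2,0)\le C|x|^{-\gamma-d/q}$. Hence $u_0\in L^r$ for every $r\in[1,2]$ with $\frac1r<\frac1q+\frac\gamma d$. Starting from $q=2$, after finitely many steps we get $u_0\in L^1$. This contradicts the first case.
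\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Since $\frac2{dq}<\sigma<\frac2d$, we can choose $\nu>0$ with
\[
\frac2\sigma-d<\nu<d(q-1).
\]
Fix $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and $\int\chi=1$. For $j\ge1$ put
\[
r_j=j^{1/\nu},\qquad x_j=R\,2^je_1,\qquad g_j(x)=r_j^{-d}\chi\Big(\frac{x-x_j}{r_j}\Big),
\]
where $R\geq1$ is so large that $r_j\le|x_j|/4$ for all $j$. The $g_j$ have disjoint supports, and $g=\sum_jg_j$ is smooth and bounded. We have
\[
\|g\|_q^q=C\sum_jj^{-d(q-1)/\nu}<\infty,\qquad\|g\|_{H^1}^2\le C\sum_jj^{-d/\nu}<\infty .
\]

Let $t\ge2$. Each $g_j$ has integral one, and a cube of side $\sqrt t$ meets at most $C\log t$ of their supports. Summing over such cubes with Gaussian weights, we find
\[
\|e^{t\Delta}g\|_\infty\le Ct^{-d/2}\log t .
\]
By scaling, $\|e^{t\Delta}g_j\|_2^2\ge cr_j^{-d}$ when $r_j^2\ge t$. Since all these functions are non-negative,
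\[
\|e^{t\Delta}g\|_2^2\ge c\sum_{j\ge t^{\nu/2}}j^{-d/\nu}\ge ct^{(\nu-d)/2}.
\]
Thus the function \eqref{eq:Theta} associated with $g$ is bounded on $[0,2]$ and satisfies
\[
\Theta(t)\le Ct^{-\sigma(d+\nu)/2}(\log t)^{2\sigma}\qquad(t\ge2).
\]
It is integrable by the choice of $\nu$. Replacing $g$ by $\delta g$ multiplies $\Theta$ by $\delta^{2\sigma}$. So for small $\delta>0$ the solution with datum $\delta g$ vanishes, by Theorem \ref{thm:crit}(ii). Since $\gamma\ne0$, the scaling \eqref{eq:scal} produces examples of every mass.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
By \eqref{eq:EW}, $E[Q_{\omega_M}]=-\frac{\gamma}{2(\gamma+1)}\omega_MM<0$. Assume that
\begin{equation}\label{eq:below}
E[u(t)]<2^{-1/\gamma}E[Q_{\omega_M}]\qquad\text{for some }t\ge0 .
\end{equation}
Then $\mu(t)\to-\omega<0$ by Theorem \ref{thm:res}. The formula for $e_\infty$ in Lemma \ref{lem:seq}(ii) gives $\omega>2^{-1/\gamma}\omega_M$, that is, $M<2\|Q_\omega\|_2^2$. By \eqref{eq:double}, every decomposition \eqref{eq:dec} consists of a single translate of $\pm Q_\omega$. Proposition \ref{prp:conv} shows that $u$ or $-u$ converges to a ground state.

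Conversely, such convergence implies \eqref{eq:below}. This condition is open in $u_0$ by continuous dependence. The density statement follows from Theorem \ref{thm:main}(i), because non-negative functions with compact support are dense in the cone of non-negative $H^1$ functions.
\end{proof}

\end{document}
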